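\documentclass[12pt]{amsart}
\usepackage{amssymb, parskip, fullpage, booktabs}

\newcommand\CA{{\mathcal A}}
\newcommand\CP{{\mathcal P}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\OU{{\overline U}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{Primary 20F55, 20F36, 52C35; Secondary 14N20, 14D06}

\begin{document}

\title{On virtually fibered reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complex reflection groups, reflection arrangements,
fiber-type arrangements, poly-free groups, Artin groups, commensurability}

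\begin{abstract}
Let $W$ be a finite irreducible complex reflection group and let $U$ be the
projectivized complement of its reflection arrangement. The arrangement is
supersolvable precisely when $U$ is a tower of linear fibrations, and Hoge and
R\"ohrle determined when this happens.

We determine when some finite cover of $U$ is a tower of fibrations in curves,
linear or not. In rank at least $3$ this holds for the infinite series and for
$G_{25}$, $G_{26}$, $G_{32}$, and it fails for the twelve other groups. For
Coxeter groups the obstruction lies in the fundamental group: no subgroup of
finite index in an Artin group of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or
$H_4$ is an iterated extension of finitely generated free groups. We also
complete the classification of the Artin groups of spherical type up to
commensurability.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a central hyperplane arrangement in $V=\BBC^\ell$, let $M(\CA)$ be
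its complement, and let $U(\CA)$ be the image of $M(\CA)$ in $\BBP(V)$. By a
theorem of Terao \cite{Ter}, $\CA$ is supersolvable if and only if $M(\CA)$ is a
tower of linear fibrations in punctured lines. For the arrangement $\CA(W)$ of a
finite complex reflection group $W$, this property was settled by Hoge and
R\"ohrle \cite{HR}.

\begin{theorem}[Hoge--R\"ohrle]
\label{thm:HR}
For $W$ irreducible, $\CA(W)$ is supersolvable if and only if $W$ has rank at
most $2$, is a symmetric group, or is a group $G(r,p,\ell)$ with $p\ne r$.
\end{theorem}

The topological consequences of such a tower do not depend on its linearity.
Brieskorn \cite{Bri} used a non-linear tower to prove that $\CA(D_\ell)$ is
$K(\pi,1)$, and Nakamura \cite{Nak} did the same for $G(r,r,\ell)$; see also
\cite{ADR}. By work of Orlik and Solomon \cite{OS}, the complements for
$G_{25}$, $G_{26}$ and $G_{32}$ acquire a tower on a finite cover. The general
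$K(\pi,1)$ theorems of Deligne \cite{Del} and Bessis \cite{Bes} rest on quite
different methods. This leaves the question of how far the fibration method
reaches. Theorem \ref{thm:HR} gives no upper bound, since modular elements
detect neither non-linear fibrations nor fibrations of finite covers.

We call $\CA$ \emph{virtually fibered} provided some finite \'etale cover of
$U(\CA)$ is a tower of algebraic fibrations in affine hyperbolic curves, see
Definition \ref{def:polycurve}. Our first result answers the question.

\begin{theorem}
\label{thm:fibered}
For $W$ a finite irreducible complex reflection group, $\CA(W)$ is virtually
fibered if and only if $W$ has rank at most $2$, is a symmetric group or a
monomial group $G(r,p,\ell)$, or is one of $G_{25}$, $G_{26}$, $G_{32}$.
\end{theorem}

A group is \emph{poly-free of length $k$} if it has a subnormal series with $k$
non-trivial free factors, of arbitrary rank. Bestvina \cite{Bv} asked whether
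Artin groups are virtually poly-free. Our second result shows that for Coxeter
groups, and for $G_{24}$ and $G_{27}$, the obstruction in Theorem
\ref{thm:fibered} is already visible in the braid group
$B(W)=\pi_1(M(\CA(W))/W)$.

\begin{theorem}
\label{thm:polyfree}
Let $W$ be of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, or let
$W=G_{24}$ or $G_{27}$. Let $\ell$ be the rank of $W$. Then no subgroup of
finite index in $B(W)$ is poly-free of length $\ell$. In particular, no such
subgroup is poly-free with finitely generated factors.
\end{theorem}

So Bestvina's question has a negative answer if the free factors are required to
be finitely generated. Some such requirement is needed: $B(H_3)$ embeds in
$B(D_6)$ by \cite{Cri}, and so it is virtually poly-free of greater length. We
do not decide the unrestricted question for the other types. For $G_{29}$,
$G_{31}$, $G_{33}$ and $G_{34}$ we prove only the geometric statement of Theorem
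\ref{thm:fibered}. Type $F_4$ is often listed among the fibered cases, with a
reference to \cite{Bri}. Both theorems contradict this, and we explain the
discrepancy in Remark \ref{rem:F4}.

Two groups are \emph{commensurable} if they have isomorphic subgroups of finite
index. Cumplido and Paris \cite{CP} reduced the commensurability problem for
Artin groups of spherical type to six pairs of irreducible groups, and Soroko
\cite{Sor} settled two of them. To our knowledge the pairs $(D_6,E_6)$,
$(D_7,E_7)$, $(D_8,E_8)$ and $(F_4,H_4)$ have remained open. Our third result
completes the classification.

\begin{theorem}
\label{thm:comm}
Two Artin groups of spherical type are commensurable if and only if their
multisets of irreducible types agree after each $B_\ell$ is replaced by $A_\ell$
and each irreducible type of rank $2$ by $A_2$.
\end{theorem}

The main difficulty is to control all finite covers at once. We do this in rank
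$3$, in Proposition \ref{prop:main}. A fibration of a cover divides its boundary
curves into horizontal and vertical ones. We record only the proportion of
horizontal curves over each boundary curve of $U(\CA)$. These finitely many
numbers satisfy linear equations, and the Hodge index theorem on the cover
imposes quadratic inequalities. None of these conditions depends on the cover,
and for the arrangements in question they can be analyzed by hand.

Two ingredients of this argument have precedents. Intersection forms and Euler
characteristics were used to study pencils on $U(\CA)$ itself by Libgober and
Yuzvinsky \cite{LY} and by Falk and Yuzvinsky \cite{FY}. The passage from a
group extension to a holomorphic fibration follows Kapovich \cite{Kap} and
Catanese \cite{Cat}.

In \S\ref{sect:prelim} we provide the tools for passing to lower rank and prove
Proposition \ref{prop:main}. In \S\ref{sect:proof} we apply it to nine line
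arrangements and deduce the three theorems. Our general reference for
arrangements and reflection groups is \cite{OT}.

\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Hyperplane Arrangements}

Let $\CA$ be essential, with intersection lattice $L(\CA)$. For $X\in L(\CA)$ we
write $\CA^X$ for the restriction to $X$, and $\CA_X$ for the localization,
viewed in $V/X$. The restriction of $\CA(W)$ to a flat whose pointwise
stabilizer has type $T$ is denoted by $(W,T)$. Recall that
$M(\CA)\cong U(\CA)\times\BBC^*$. We use throughout that reflection arrangements
and complexified simplicial arrangements are $K(\pi,1)$ \cite{Bes,Del}.

For $\CA$ irreducible, let $\OU$ be the minimal wonderful model of $U=U(\CA)$
\cite{DP}. It is obtained from $\BBP(V)$ by blowing up the flats $X$ with
$\CA_X$ irreducible, in order of increasing dimension. The boundary
$D=\OU\setminus U$ has simple normal crossings, and it has one component for
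each such flat $X\ne 0,V$. A \emph{meridian} of a component is any element of
$\pi_1(U)$ conjugate to a small loop around it. The local meridians of $k$
components through a point generate a group $\BBZ^k$, as they are independent in
$H_1(U)$.

\begin{lemma}
\label{lem:embed}
Let $\CA$ be essential.
\begin{itemize}
\item[(i)] If $X\in L(\CA)$ has dimension $1$, then
$\pi_1(M(\CA_X))\times\BBZ$ embeds in $\pi_1(M(\CA))$.
\item[(ii)] If $\CA$ is complexified simplicial and $X=H\in\CA$, then
$\pi_1(M(\CA^H))\times\BBZ$ embeds in $\pi_1(M(\CA))$.
\end{itemize}
In both cases the embedding is induced by the part of $M(\CA)$ in a tubular
neighborhood of $M(\CA^X)$.
\end{lemma}

\begin{proof}
(i). The first factor is a retract of $\pi_1(M(\CA))$. Linking with a hyperplane
not containing $X$ vanishes on the first factor and detects the second.

(ii). We use the groupoid of galleries \cite{Del,Cha}. Write $u(C,C')$ for the
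positive minimal gallery from $C$ to $C'$. Every morphism is a fraction of
positive ones. Every positive morphism has a unique normal form
$u(C_0,C_1)u(C_1,C_2)\cdots$ with non-trivial factors, in which each wall of
$C_i$ separating $C_i$ from $C_{i+1}$ also separates it from $C_{i-1}$.

For a chamber $C$ of $\CA^H$, let $C^\pm$ be the chambers of $\CA$ with facet
$C$. Pushing $M(\CA^H)$ to the positive side of $H$ sends $u(C,C')$ to
$u(C^+,C'^+)$. A hyperplane $K$ separates $C^+$ from $C'^+$ exactly when
$K\ne H$ and $K\cap H$ separates $C$ from $C'$. If $K\ne H$ is a wall of the
simplicial cone $C^+$, then $K\cap H$ is a wall of $C$. So normal forms go to
normal forms, and the first factor embeds. Linking with $H$ vanishes on the
first factor and detects the second.
\end{proof}

\subsection{Poly-free Groups}

Let $\CP_0$ be the class of finite groups. Let $\CP_k$ consist of the groups in
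which some subgroup of finite index has a homomorphism to a free group with
kernel in $\CP_{k-1}$. The class $\CP_k$ is closed under subgroups and
commensurability, and it contains the poly-free groups of length $k$.

\begin{lemma}
\label{lem:center}
If $G\times\BBZ\in\CP_k$, then $G\in\CP_{k-1}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a homomorphism as in the definition. We may assume that its
domain is $G'\times m\BBZ$. If $\varphi$ is non-trivial on $m\BBZ$, then its
image is cyclic, and its kernel projects isomorphically onto a subgroup of
finite index in $G$. Otherwise its kernel is $K\times m\BBZ$ with
$K=\ker\varphi|_{G'}$. Then $k\ge2$, and $K\in\CP_{k-2}$ by induction.
\end{proof}

\begin{defn}
A \emph{fibering} of a group is a homomorphism with free kernel from a normal
subgroup of finite index onto a free group.
\end{defn}

By the Stallings--Swan theorem, a torsion-free group in $\CP_1$ is free. So
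every torsion-free group in $\CP_2$ has a fibering.

\subsection{Polycurves}

\begin{defn}
\label{def:polycurve}
A variety $Y$ is a \emph{polycurve} provided there is a tower
$Y=Y_k\to\dots\to Y_0=\mathrm{pt}$ in which each step is the complement of a
non-empty finite \'etale divisor in a smooth proper family of connected curves,
and the fibers have negative Euler characteristic. An arrangement $\CA$ is
\emph{virtually fibered} provided $U(\CA)$ is \emph{virtually a polycurve}, that
is, has a finite \'etale cover which is a polycurve.
\end{defn}

Connected finite \'etale covers of polycurves are polycurves, by Stein
factorization; cf.\ \cite[\S2]{Hos}. A polycurve of dimension $k$ is aspherical,
and its fundamental group lies in $\CP_k$.

\begin{lemma}
\label{lem:strata}
Let $W$ be irreducible. If $\CA(W)$ is virtually fibered, then every open
stratum of $(\OU,D)$ is virtually a polycurve.
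\end{lemma}

\begin{proof}
We claim that every polycurve $Y$ has a finite \'etale cover with a projective
toroidal compactification whose log canonical class is ample and whose strata
are virtually polycurves. By Abhyankar's lemma, these properties persist when we
normalize in a further finite \'etale cover.

Let $Y\to B$ be the top step of the tower. By induction, and after passing to a
cover, $B$ has such a compactification $\overline B$. We may also assume that
the punctures are sections and that the family has stable reduction at the
generic points of the boundary. By \cite[Thm.\ A]{Moc}, a family with this
property over a toroidal base extends to a stable pointed curve
$\overline Y\to\overline B$. This map is log smooth, so $\overline Y$ is
toroidal. Its relative log canonical class is relatively ample and nef
\cite[Ch.\ XIV]{ACG}. Hence the log canonical class of $\overline Y$ is ample. A
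stratum of $\overline Y$ is a finite \'etale cover of a stratum of
$\overline B$, or a family of punctured hyperbolic curves over such a cover.
This proves the claim.

The open strata of $\OU$ are products of varieties $U(\mathcal B)$, where
$\mathcal B$ is a restriction of an irreducible reflection arrangement. Each
such $\mathcal B$ is irreducible, as $1$ is a simple root of its characteristic
polynomial \cite[\S6.4, App.\ C]{OT}. The class $K_{\OU}+D$ is ample whenever
the open strata are products of projectivized complements of irreducible
arrangements \cite[\S\S3, 9]{HKT}. So, for a suitable cover $U'$ of $U$, the
normalization of $\OU$ in $U'$ and the compactification from the claim are both
the log canonical model of $U'$. They therefore coincide, and so do their
strata.
\end{proof}

\subsection{Pencils}

\begin{lemma}
\label{lem:pencil}
Let $Y$ be a smooth quasi-projective variety and let $\varphi$ be a homomorphism
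from $\pi_1(Y)$ onto a non-abelian free group $F$.
\begin{itemize}
\item[(i)] There is a morphism $f$ from $Y$ onto a smooth curve $C$, with
$\chi(C)<0$ and with connected general fiber $\Sigma$, such that $\varphi$
factors through $\pi_1(C)$.
\item[(ii)] Suppose that $\varphi$ is non-trivial on a meridian of some divisor
at infinity. If $\gamma\subseteq Y$ is a smooth connected curve and $\varphi$
kills the loops around its punctures, then $\varphi$ kills $\pi_1(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By \cite[Prop.\ V.1.7]{Ara}, there is such a morphism $f$ with
$\varphi^*H^1(F,\BBC)\subseteq f^*H^1(C,\BBC)$. The image of $\pi_1(\Sigma)$ is
normal in $\pi_1(Y)$, and the quotient is the orbifold fundamental group of $C$
defined by the multiple fibers \cite{Cat}. The image of $\pi_1(\Sigma)$ in $F$
is finitely generated, normal and trivial in homology. So it is trivial. As $F$
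is torsion-free, $\varphi$ factors through $\pi_1(C)$.

(ii). Fill in the punctures of $C$ whose loops die in $F$. By hypothesis the
resulting curve is still affine, and $f$ maps the completion of $\gamma$ into
it. So $f$ is constant on $\gamma$.
\end{proof}

We also need the theorem of Suzuki and Zaidenberg \cite{Suz,Zai}. Let $f$ be a
morphism from a smooth affine surface $Y$ onto a smooth curve $C$, with
connected general fiber $\Sigma$, where $\chi(\Sigma)<0$. Then
$\chi(Y)\ge\chi(\Sigma)\chi(C)$, and equality implies that $f$ is a locally
trivial fiber bundle.

\subsection{Fiberings of Line Arrangements}

Let $\CA$ be an arrangement of $n$ lines in $\BBP^2$, each containing at least
three intersection points. We assume that $U=U(\CA)$ is aspherical and that
$\chi:=\chi(U)>0$. Let $m_P$ be the number of lines through $P$, and call $P$
\emph{multiple} if $m_P\ge3$. Sums over $P$ run over the multiple points, unless
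stated otherwise.

The components $v$ of $D$ are the strict transforms of the lines $H$ and the
exceptional curves $E_P$ over the multiple points. Let $\kappa_v+2$ be the
number of nodes of $D$ on $v$. So $\kappa_H+2$ is the number of intersection
points on $H$, and $\kappa_P=m_P-2$.

Fix a fibering $\varphi\colon G'\to F$ of $\pi_1(U)$. Let $U'\to U$ be the
Galois cover defined by $G'$, and let $\pi\colon Y\to\OU$ be the normalization
of $\OU$ in $U'$. A component of $Y\setminus U'$ is \emph{horizontal} if
$\varphi$ kills its meridians, and \emph{vertical} otherwise. Let
$\theta_v\in[0,1]$ be the proportion of horizontal components among those over
$v$. Set
\begin{gather*}
\beta=\sum_H\theta_H,\qquad \beta_P=\sum_{H\ni P}\theta_H,\qquad
u=\sum_P\theta_P,\qquad \sigma=\sum_P\kappa_P^2\theta_P,\\
\delta=\sum_{P\text{ double}}(1-\beta_P),\qquad
\varepsilon_P=\beta_P-(m_P-1)(1-\theta_P).
\end{gather*}
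For real numbers $\xi=(\xi_P)$ set
\[
\Lambda(\xi)=\beta+\sum_P\bigl((2\xi_P-1)\beta_P-\xi_P^2(1-\theta_P)\bigr).
\]

\begin{proposition}
\label{prop:main}
There is a real number $d$ such that the following hold.
\begin{itemize}
\item[(a)] $\theta_v+\theta_w\le1$ whenever $v\ne w$ meet. In particular
$\delta\ge0$.
\item[(b)] $d=\kappa_H\theta_H+\sum_{P\in H}\kappa_P\theta_P$ for every line
$H$, and $(n-3)d=\chi+\sigma$.
\item[(c)] $d^2\ge\sigma$. If equality holds, then $\theta_H=0$ whenever
$\kappa_H\ne d$.
\item[(d)] $\beta^2\ge\Lambda(\xi)$ for every $\xi$.
\item[(e)] The number $\nu:=n-1-d-\beta$ satisfies
$\nu^2-\nu+1\ge u+\delta+\sum_P\varepsilon_P^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We first realize $\varphi$ by a fiber bundle. Let $K=\ker\varphi$. As $G'$
contains $\BBZ^2$, the group $F$ is non-trivial. If $F\cong\BBZ$, then
$H_2(U',\BBQ[t^{\pm1}])=H_2(K,\BBQ)=0$, which gives $\chi(U')\le0$. So $F$ is
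non-abelian. Let $f\colon U'\to C$ and $\Sigma$ be as in Lemma
\ref{lem:pencil}.

The image $K_1$ of $\pi_1(\Sigma)$ is a finitely generated normal subgroup of
the free group $K$. It is non-trivial, since some ratio of defining forms of
$\CA$ is a non-constant unit on $\Sigma$. So $K/K_1$ is finite. The hyperbolic
orbifold group $G'/K_1$ has no non-trivial finite normal subgroup. Hence $K_1=K$
and $F=\pi_1(C)$, and $C$ is affine. Now
\[
0<\chi(U')=\chi(K)\chi(C)\le\chi(\Sigma)\chi(C).
\]
By the theorem of Suzuki and Zaidenberg, equality holds and $f$ is a fiber
bundle.

Locally $Y$ is a finite quotient of a bidisc, with boundary coming from the
axes. So the components over a given $v$ are disjoint. Moreover, $f$ extends to
a morphism $Y\to\overline C$, by the big Picard theorem \cite[\S6.3]{Kob}. The
vertical components are those mapped to punctures of $C$. Two horizontal
components cannot meet, as $K$ contains no $\BBZ^2$. Counting the points over a
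node of $D$ gives (a). It also follows that the open stratum of a horizontal
component is finite over $C$. It is unramified, for otherwise a small loop in
$C$ would permute the punctures of $\Sigma$ non-trivially.

We divide all intersection numbers on $Y$ by $\deg\pi$. Let $L$ be the pullback
of a general line, let $\Phi$ be $-\chi(C)$ times the class of a fiber of $f$,
and set $d=\Phi\cdot L$. The log canonical class of $Y$ is
\[
\Omega=\pi^*(K_{\OU}+D)=(n-3)L-\sum_P\kappa_P\,\pi^*E_P.
\]
By adjunction, $\Phi\cdot\Omega=\chi(\Sigma)\chi(C)/\deg\pi=\chi$. For a
horizontal component $v'$ we have $\Phi\cdot v'=\Omega\cdot v'$, because its
open stratum is \'etale over both $C$ and the open stratum of $v$.

Write $\pi^*v=v^++v^-$ for the horizontal and the vertical part. The Galois
group is transitive on the components over $v$. So
$v^+\cdot\pi^*A=\theta_v\,(v\cdot A)$ for every class $A$ on $\OU$.
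Consequently,
\begin{gather*}
\Phi\cdot v^+=\kappa_v\theta_v,\qquad \Phi\cdot v^-=0,\qquad
(v^+)^2=\theta_vv^2,\qquad (v^-)^2=(1-\theta_v)v^2,\\
v^+\cdot v^-=0,\qquad v^+\cdot w^+=0,\qquad
v^+\cdot w^-=\theta_v\,(v\cdot w)\qquad(v\ne w).
\end{gather*}
Intersecting $\Phi$ with $L=\pi^*(H+\sum_{P\in H}E_P)$ and with $\Omega$ gives
(b).

Now set $\tau=\sum_H\kappa_H\theta_H$ and
\[
Z_1=\Phi+\sum_P\kappa_PE_P^+,\qquad Z_2=\sum_HH^++\sum_P\xi_PE_P^-.
\]
The rules above give
\[
Z_1\cdot L=d,\quad Z_2\cdot L=\beta,\quad Z_1^2=\sigma,\quad
Z_1\cdot Z_2=\tau,\quad Z_2^2=\Lambda(\xi).
\]
By the Hodge index theorem, $Z^2\le(Z\cdot L)^2$ for every real class $Z$, with
equality only if $Z$ is numerically a multiple of $L$. For $Z=Z_1$ this is (c),
because $(Z_1-dL)\cdot H^+=(\kappa_H-d)\theta_H$. For $Z=Z_2$ it is (d).

For (e) take $Z=Z_1+Z_2$ with $\xi_P=m_P-1+\varepsilon_P$. Then
$\Lambda(\xi)\ge\Lambda(m-1)+\sum\varepsilon_P^2$. Summing over all intersection
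points, double points included, we have
\[
\sum(m_P-1)\beta_P=(n-1)\beta,\quad \sum\beta_P=\tau+2\beta,\quad
\sum(m_P-1)^2=n^2-3n+3-\chi.
\]
Summing (b) over the lines gives $\tau=nd-\sum_Pm_P\kappa_P\theta_P$. Together
with $(n-3)d=\chi+\sigma$, these identities yield
\[
\sigma+2\tau+\Lambda(m-1)=(2n-3)(d+\beta)-(n^2-3n+3)+u+\delta.
\]
Now (e) follows from $Z^2\le(d+\beta)^2$.
\end{proof}

If $\CA$ is free with exponents $\{1,e_1,e_2\}$, where $e_1\le e_2$, then
$n=1+e_1+e_2$ and $\chi=(e_1-1)(e_2-1)$. In that case (b) and (c) give
\begin{equation}
\label{eq:gap}
d\le e_1-1\quad\text{or}\quad d\ge e_2-1.
\end{equation}

\section{Proofs of Theorems \ref{thm:fibered}, \ref{thm:polyfree} and
\ref{thm:comm}}
\label{sect:proof}

We apply Proposition \ref{prop:main} to the arrangements in Table
\ref{tab:data}, and we refer to its parts simply as (a)--(e). The lines of each
arrangement fall into at most three types, numbered in the order listed. The
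symbol $12_6$ stands for twelve lines with $\kappa_H=6$. The symbol $24[112]$
stands for twenty-four points, each on two lines of type $1$ and one line of
type $2$.

\begin{table}[ht]
\footnotesize
\begin{tabular}{lllll}
\toprule
 & $e_1,e_2$ & lines & multiple points & double points\\
\midrule
$H_3$ & $5,9$ & $15_4$ & $10[111],\ 6[11111]$ & $15[11]$\\
$G_{24}$ & $9,11$ & $21_6$ & $28[111],\ 21[1111]$ & \\
$G_{27}$ & $19,25$ & $45_{14}$ & $120[111],\ 45[1111],\ 36[11111]$ & \\
$(E_6,A_1^3)$ & $4,5$ & $1_1,3_2,6_3$ & $1[222],\ 6[233],\ 3[1233]$ & $6[33]$\\
$(G_{29},A_1)$ & $9,11$ & $12_6,6_8,3_4$ &
 $24[112],\ 4[222],\ 3[2233],\ 6[1123],\ 6[11113]$ & $12[12]$\\
$(G_{31},A_1)$ & $13,17$ & $16_{10},12_{12},3_4$ &
 $48[112],\ 16[222],\ 3[222233],\ 12[111123]$ & $48[12]$\\
$(G_{33},A_1^2)$ & $7,9$ & $8_5,3_6,6_4$ &
 $12[112],\ 12[113],\ 3[2233],\ 4[11333]$ & $6[23]$\\
$(F_4,A_1)$ & $5,7$ & $3_2,6_4,4_4$ & $4[222],\ 3[1122],\ 6[1233]$ & $12[23]$\\
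$(H_4,A_1)$ & $11,19$ & $10_{10},15_{10},6_8$ &
 $30[112],\ 10[222],\ 6[22222],\ 15[112233]$ & $30[12],\ 30[23]$\\
\bottomrule
\end{tabular}
\medskip
\caption{Incidence data.}
\label{tab:data}
\end{table}

The numbers of flats and the exponents come from \cite[App.\ C]{OT}. The lines
through a point are read off from the parabolic subgroup of that point. The
types of lines are as follows.
\begin{itemize}
\item The arrangement $(E_6,A_1^3)$ consists of the line at infinity, the three
lines $x,y,x+y=0$, and the six lines $x,y,x+y=\pm1$.
\item The restriction of $\CA(F_4)$ to any hyperplane consists of the lines
$x_i=0$, the lines $x_i=\pm x_j$, and the lines $x_1\pm x_2\pm x_3=0$.
\item For $G_{29}$, $G_{31}$ and $H_4$, the lines of types $1$ and $2$ have
stabilizers $A_2$ and $A_1^2$. Those of type $3$ have stabilizer $B_2$,
$G(4,2,2)$ and $I_2(5)$, respectively.
\item For $G_{33}$ the stabilizers are $A_1\times A_2$, $A_1^3$ and $A_3$.
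\end{itemize}
All lines of one type contain the same number of points of each type. For
$(G_{33},A_1^2)$, and for the lines of type $3$ in the restrictions of $G_{29}$,
$G_{31}$ and $H_4$, this follows by counting the intersections of a line with
the lines of each type. In all other cases the lines of a type are permuted
transitively by symmetries.

So we may average (a) and (b) over types. Let $y_i$ be the mean of $\theta_H$
over the lines of type $i$, and let $\theta_j$ be the mean of $\theta_P$ over
the $j$-th listed type of multiple point. We always take $\xi$ constant on
types, so that $\Lambda(\xi)$ depends only on these means. Whenever we say that
a linear function exceeds a convex one on an interval, it suffices to compare
the two at the endpoints.

\begin{lemma}
\label{lem:rank3}
If $W=H_3$, $G_{24}$ or $G_{27}$, then $\pi_1(U(\CA(W)))$ has no fibering.
\end{lemma}

\begin{proof}
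Suppose that it has one, and write $y=y_1$.

(i). Let $W=H_3$. By (b), $24y+7\theta_1+9\theta_2=16$. With $\xi_P=(m_P+1)/2$,
parts (d) and (a) give
\[
225y^2\ge255y-94+40\theta_1+54\theta_2=111y+2(1-\theta_1)\ge113y.
\]
The double points force $y\le1/2$. Hence $y=0$ and $\theta_1=\theta_2=1$. So the
vertical curves of $Y$ are exactly those over the lines. Each line $H$ satisfies
$H\cdot\sum H'=-3+2<0$ on $\OU$. Thus $\pi^*\sum H'$ is negative on every
vertical curve, and so on the fiber over a puncture of $C$. This is absurd,
since $\pi^*\sum H'$ is supported in fibers.

(ii). Let $W=G_{24}$. By (b),
\[
27y+11\theta_1+15\theta_2=20,\qquad 9d=40+14\theta_1+42\theta_2,\qquad
\nu=7\theta_1+7\theta_2.
\]
From $y\ge0$ and $\theta_2\le1$ we get $d<10$. So $d\le8$ by \eqref{eq:gap},
that is, $7\theta_1+21\theta_2\le16$. Then $20-27y\le\frac{80}7+6(1-y)$, so
$y\ge6/49$.

Take $\xi_P=m_Py/(1-\theta_j)$ on the points of type $j$. Then (d) becomes
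\[
21+\frac7y\ge\frac{12}{1-\theta_1}+\frac{16}{1-\theta_2}.
\]
Multiply by $27y+6=11(1-\theta_1)+15(1-\theta_2)$. The Cauchy--Schwarz
inequality gives
\[
567y+315+42/y\ge(\sqrt{132}+\sqrt{240})^2>727.9.
\]
This fails on $[6/49,\,3/5]$. So $y>3/5$, and hence $\nu<3$.

The mean of $\varepsilon_P$ over the triple points is
$\varepsilon=(2+7\theta_1-15\theta_2)/9$. Using
$\varepsilon^2\ge\frac29\varepsilon-\frac1{81}$, we find
$u+28\varepsilon^2\ge28/27$. So $\nu>1$, by (e). But
$u\ge3\nu>\nu^2-\nu+1$ for $1\le\nu\le3$, contrary to (e).

(iii). Let $W=G_{27}$. By (b),
\begin{gather*}
49y+18\theta_1+13\theta_2+15\theta_3=36,\qquad
7d=72+20\theta_1+30\theta_2+54\theta_3,\\
49\nu=32+670\theta_1+375\theta_2+297\theta_3.
\end{gather*}
From $y\ge0$ and $\theta_2,\theta_3\le1$ we get $d<24$. So $d\le18$, that is,
$10\theta_1+15\theta_2+27\theta_3\le27$. Then
$36-49y\le15+\frac{154}9(1-y)$, so $y\ge5/41$. As in (ii), part (d) gives
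\[
45+\frac{15}y\ge\frac{24}{1-\theta_1}+\frac{16}{1-\theta_2}+\frac{20}{1-\theta_3},
\]
and multiplication by $49y+10$ gives
\[
2205y+1185+150/y\ge(\sqrt{432}+\sqrt{208}+\sqrt{300})^2>2759.
\]
This fails on $[5/41,\,3/5]$. So $y>3/5$, and hence $\nu<6$. Here
$\varepsilon=(10+44\theta_1-39\theta_2-45\theta_3)/49$, and the estimate from
(ii) gives $u+120\varepsilon^2>3$. So $\nu>1$. But
$u\ge\frac3{25}(49\nu-32)>\nu^2-\nu+1$ for $1\le\nu\le6$, contrary to (e).
\end{proof}

\begin{lemma}
\label{lem:restrictions}
Let $\CA$ be one of $(E_6,A_1^3)$, $(G_{29},A_1)$, $(G_{31},A_1)$ and
$(G_{33},A_1^2)$. If $U(\CA)$ is aspherical, then $\pi_1(U(\CA))$ has no
fibering. In particular, $\CA$ is not virtually fibered.
\end{lemma}

\begin{proof}
Suppose that there is a fibering. We write $(c_1,c_2,\dots)$ for the linear form
$\sum c_j\theta_j$.

(i). Let $\CA=(E_6,A_1^3)$. Solving (b), we get
\[
3d=12-y_1-2y_2-6y_3,\qquad \theta_1=3y_3-2y_2,
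\]
and $\Lambda=\Lambda(m-1)$ is given by $3\Lambda=34y_1+86y_2+69y_3-15$. If
$d\ge4$, then all $y_i$ vanish and $\theta_2=4/3$, which is absurd. So $d\le3$,
and $\beta=y_1+3y_2+6y_3\ge3$.

By (a) we have $y_3\le1/2$ and $3y_3-y_2=\theta_1+y_2\le1$. From $\theta_1\ge0$
we get $y_2\le3/4$. Consequently $\beta\le25/4$, and
\[
3\Lambda\ge21\beta-34,\qquad 3\Lambda\ge28\beta-64.5,\qquad
3\Lambda\ge34\beta-94.5.
\]
These bounds exceed $3\beta^2$ on $[3,\,17/4]$, $[17/4,\,5]$ and $[5,\,25/4]$,
respectively. This contradicts (d).

In the three remaining cases, a line $H$ of type $2$ satisfies
$\kappa_H<\sum_{P\in H}\kappa_P=e_2-1$. So $d\le e_2-1$, by (a) and (b).
Equality forces $\theta_P=1$ for all multiple points on these lines. Then all
$y_i$ vanish, and (b) has no solution. So $d\le e_1-1$, by \eqref{eq:gap}.

(ii). Let $\CA=(G_{29},A_1)$, so that $d\le8$. Set $w=(114,13,39,69,108)$.
Solving (b), we get $18\beta=280-w$ and
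\begin{align*}
9d&=40+(12,2,6,12,27), & 18\delta&=(168,40,12,42,27)-64,\\
54y_1&=40+(-24,2,6,-6,-27), & 2\nu&=(10,1,3,5,6),\\
36y_3&=40+(12,2,-30,-24,-27), & u-2\nu&=(14,3,0,1,0).
\end{align*}
If $\nu\le3$, then (e) gives $u-2\nu\le1$. Hence
$18\delta+64\le9\nu+20(u-2\nu)\le47$, which is absurd. So $\nu>3$, and
$w\ge22.8\,\nu>68$. Since $y_1+\theta_1\le1$, we also have
\[
w=5(9d-40)+(54y_1+54\theta_1-40)+(24,1,3,15,0)\le217.
\]
With $\xi_P=(m_P+1)/2$, part (d) reads
\begin{equation}
\label{eq:G29}
\Theta:=(384,64,75,150,216)\le160+(w-37)^2/81.
\end{equation}
Comparing coefficients, we find
\begin{align*}
10\,\Theta&\ge15w+704+11(18\delta),\\
24\,\Theta&\ge50w+136+19(18\delta)+27(36y_3),\\
12\,\Theta&\ge44w-2744+23(36y_3)+57(72-9d).
\end{align*}
The terms in parentheses are non-negative, and we drop them. The resulting
bounds contradict \eqref{eq:G29} for $w$ in $[68,120]$, $[120,148]$ and
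$[148,217]$, respectively.

(iii). Let $\CA=(G_{31},A_1)$, so that $d\le12$. Set $a=16y_1$, $b=12y_2$ and
$c=3y_3$. Then $\beta=a+b+c$. With $\Lambda=\Lambda(m-1)$, part (b) gives
\begin{gather*}
35d=576-10a-12b-28c-72\theta_3,\qquad 7b=48+(-16,-24,-16,20),\\
8\Lambda=207d+238a+188b+388c-3704.
\end{gather*}
From $\theta_4\le1-y_2$ we get $b\le8$. From $y_1+y_2\le1$ we get $3a+4b\le48$,
and so $\beta\le19$. The inequalities $\theta_3\le1-y_3$ and $\theta_3\le1-y_2$
give, respectively,
\begin{align*}
35d&\ge504-10a-12b-4c, & \Lambda&\ge22.3\,a+14.6\,b+45.5\,c-90.4,\\
35d&\ge504-10a-6b-28c, & \Lambda&\ge22.3\,a+19\,b+27.8\,c-90.4.
\end{align*}
As $d\le12$, we obtain $\beta\ge7$ and $10a+28c\ge36$. Therefore
\[
\Lambda\ge19\beta-80,\qquad \Lambda\ge27.8\,\beta-190.2,\qquad
\Lambda\ge45.5\,\beta-462.
\]
Here the first two bounds come from the second estimate for $\Lambda$, and the
third from the first. They exceed $\beta^2$ on $[7,\,12.5]$, $[12.5,\,15.5]$ and
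$[15.5,\,19]$, respectively. This contradicts (d).

(iv). Let $\CA=(G_{33},A_1^2)$, so that $d\le6$. Set $z=(1,1,1,3)$ and
$w=(130,165,67,159)$. Solving (b), we get
\begin{align*}
7d&=24+6z, & 35\beta&=432-w,\\
35y_1&=24+(-15,-15,6,-3), & 35\nu&=8+(100,135,37,69),\\
28y_3&=24+(6,-8,-8,-24), & 7\delta&=(13,6,34,18)-18.
\end{align*}
So $z\le3$ and $w=53z+(77,112,14,0)\le362$. From $\delta\ge0$ we get
$u=(12,12,3,4)>1$, and so $\nu>1$ by (e). Since also $u\ge2\nu-\frac12$, part
(e) gives $\nu>2$.

Suppose that $w\le134$. Then $35\nu\le8+\frac9{11}w$, so $\nu<7/2$. Writing
\[
7\delta=\tfrac15(w-35\nu+8)+7\theta_1+28\theta_3-18,
\]
we see that $28(\theta_1+\theta_3)\ge7\nu-10.4$. Moreover,
$3(u+\delta)=10(\nu-1)+13(\theta_1+\theta_3)$. So (e) gives
$3\nu^2\ge16.25\,\nu-18$, which fails on $[2,\,7/2]$. Hence $w>134$.

With $\xi_P=(m_P+1)/2$, part (d) reads
\begin{equation}
\label{eq:G33}
\Theta:=(160,160,97,144)\le102+(2w-129)^2/1155.
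\end{equation}
The inequality $y_3+\theta_2\le1$ says that $(3,10,-4,-12)\le2$. Therefore
\[
w-\Theta\le5z\le15,\qquad 2w-\Theta\le90z+8\,(3,10,-4,-12)\le286.
\]
These bounds contradict \eqref{eq:G33} for $w$ in $[134,280]$ and $[280,362]$,
respectively.

This completes the proof of Lemma \ref{lem:restrictions}.
\end{proof}

The restrictions of $\CA(F_4)$ do fiber, but only in one way.

\begin{lemma}
\label{lem:F4unique}
Every fibering for $(F_4,A_1)$ satisfies $\theta_1=\theta_2=y_3=1$ and
$y_1=y_2=\theta_3=0$.
\end{lemma}

\begin{proof}
By (b), we have $10d=24+4\theta_1+12\theta_2+24\theta_3$ and
\[
d=2y_1+4\theta_2+4\theta_3=4y_2+2\theta_1+2\theta_2+2\theta_3=4y_3+6\theta_3.
\]
So $10d\le40+3d$, and $d\le4$ by \eqref{eq:gap}.

The real chamber with vertices $(1:0:0)$, $(1:1:0)$ and $(2:1:1)$ becomes a
pentagon in $\OU$. Its interior is simply connected, so it lifts to $Y$.
Horizontal curves are disjoint, so each lift has at most two horizontal sides.
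Averaging over the lifts gives
\[
2\ge y_1+y_2+y_3+\theta_2+\theta_3=3-d/4.
\]
Here we also average over the images of the chamber under signed permutations.

Thus $d=4$ and $\sigma=16$, and (c) gives $y_1=0$. It follows that
$\theta_2=1-\theta_3$, $\theta_1=1-3\theta_3$ and $y_2=\frac32\theta_3$. As
$y_2+\theta_2\le1$, we get $\theta_3=0$.
\end{proof}

\begin{lemma}
\label{lem:F4}
Let $U=U(\CA(F_4))$ and $G=\pi_1(U)$.
\begin{itemize}
\item[(i)] $G$ maps onto a non-abelian free group with kernel of cohomological
dimension at most $2$.
\item[(ii)] $G\notin\CP_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=\BBP^1\setminus\{0,1,\infty\}$, and let $f\colon U\to B$ be the
cross-ratio of $x_1^2,\dots,x_4^2$. The twelve long hyperplanes $x_i=\pm x_j$
make up the three members $(x_i^2-x_j^2)(x_k^2-x_l^2)$ of the corresponding
pencil of quartics. Its base locus consists of the sixteen lines of type $A_2$.
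A linear map exchanging long and short hyperplanes gives a second map
$\tilde f\colon U\to B$, with sixteen base lines of type $\widetilde A_2$. The
two base loci are disjoint, and $W$ preserves both pencils.

On the line $x_4=x_1+x_2+x_3=0$ of type $\widetilde A_2$, the three members
restrict to $x_3^3(x_1-x_2)$ and its cyclic permutations, up to sign. So on this
line $f$ has degree $4$ and is \'etale over $B$. In the directions normal to the
line, $\tilde f$ has degree $1$. Hence $\psi=(f,\tilde f)$ restricts to a finite
\'etale map $E^\circ\to B\times B$ on the open stratum of each of the $32$
divisors $E\subset\OU$ over the base lines.

(i). The map $f$ extends to $\OU\to\BBP^1$. It sends the long hyperplanes, the
lines of type $B_2$ and the points of type $C_3$ to punctures of $B$. We check
that it is a submersion on every stratum over $B$. This is clear on $U$, and it
holds on the divisors $E$ and their boundary curves over $B$ by the above. On
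the short hyperplane $x_4=0$, the map is the cross-ratio of
$x_1^2,x_2^2,x_3^2,0$. Over the point $(0:0:0:1)$ of type $B_3$, it is
$(x_1^2-x_2^2)/(x_1^2-x_3^2)$, up to an automorphism of $B$. This is also a
submersion on the stratum $x_3=0$. Up to $W$, there are no further strata over
$B$.

By Ehresmann's theorem, $f\colon U\to B$ is a fiber bundle. Its fiber is an
affine surface, which is aspherical because $U$ and $B$ are. This proves (i).

(ii). Suppose that $G\in\CP_3$. Then there are homomorphisms to free groups,
$\varphi_3$ on a subgroup of finite index in $G$ and $\varphi_2$ on a subgroup
of finite index in $\ker\varphi_3$, such that $R=\ker\varphi_2$ is free. Call an
element $g\ne1$ \emph{low} if a non-zero power of $g$ lies in $R$. Every
subgroup $\BBZ^3$ contains a low element, and $\ker\varphi_3$ contains no
$\BBZ^3$.

Let $s$ be a meridian of a hyperplane. By Lemma \ref{lem:embed}, $G$ contains
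$\Gamma\times\langle s\rangle$, where $\Gamma=\pi_1(U(F_4,A_1))$. The proof of
Lemma \ref{lem:center} provides a fibering of $\Gamma$. It is induced by
$\varphi_3$ if $\varphi_3$ kills a power of $s$, and by $\varphi_2$ otherwise.
In both cases it kills a power of the $\Gamma$-component of every low element of
$\Gamma\times\langle s\rangle$.

Let $t$ be a meridian of a divisor $E$. Over a point of type
$A_2\times\widetilde A_1$ or $\widetilde A_2\times A_1$, the divisor $E$ meets a
long and a short hyperplane. This gives a subgroup
$\langle s,s',t\rangle\cong\BBZ^3$, with a low element $s^is'^jt^k$. In the
restriction to the hyperplane of $s$, the element $s'$ is a meridian of a line
of type $2$, and $t$ is a meridian of a line of type $3$ or of a triple point.
By Lemma \ref{lem:F4unique}, the fibering kills a power of $t$ and no power of
$s'$. So $j=0$, and likewise $i=0$. Thus all meridians of the divisors $E$ are
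low. As $R$ contains no $\BBZ^2$, no meridian of a hyperplane is low.

The general fiber $\gamma$ of $\psi\colon U\to B\times B$ is a smooth
intersection of two quartics, of genus $33$, with four points removed on each
base line. So $\pi_1(\gamma)$ is free of rank $66+128-1=193$, and the loops
around its punctures are low. Every fiber of $\psi$ has smooth points near $E$.
By \cite[Lem.\ 1.5]{Nor}, this implies that $\psi_*$ is onto and that
$N=\ker\psi_*$ is the image of $\pi_1(\gamma)$. If $N$ were free of rank $r$,
then
\[
1-r=\chi(U)=-4\cdot6\cdot10,
\]
so $r=241>193$. Hence $N$ is not free. We obtain a contradiction by showing that
a subgroup of finite index in $N$ lies in $R$.

Since $\psi$ is \'etale on $E^\circ$, the group $G$ contains
$\pi_1(E^\circ)\times\langle t\rangle$, and $\pi_1(E^\circ)$ is a product of two
non-abelian free groups. As $\ker\varphi_3$ contains no $\BBZ^3$, the image of
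$\varphi_3$ is non-abelian, and $\varphi_3$ is non-trivial on a power of some
meridian. By Lemma \ref{lem:pencil}(ii), $\varphi_3$ kills a subgroup of finite
index in $N$. So it factors through a subgroup of finite index in
$\pi_1(B)\times\pi_1(B)$. Its image being free and non-abelian, it virtually
kills one factor. By symmetry, we may assume that it virtually kills $\pi_1(S)$,
where $S\supset\gamma$ is a general fiber of $f$.

Then $\varphi_2$ is defined on the fundamental group of a finite cover of $S$.
This group contains the product of a non-abelian free group and a power of $t$,
coming from a boundary curve of $S$ in $E$. The centralizer in $R$ of a power of
$t$ is cyclic, so the image of $\varphi_2$ on this product is non-abelian. The
short hyperplanes give boundary curves of $S$ whose meridians are not low. So
Lemma \ref{lem:pencil}(ii) applies again, and a subgroup of finite index in $N$
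lies in $R$. As $N$ is torsion-free, it is free, which is absurd.
\end{proof}

\begin{remark}
\label{rem:F4}
The map usually quoted as a fibration for $F_4$ is given by
$z_i=x_1x_2x_3x_4(x_4^2-x_i^2)$ for $i=1,2,3$. It is a fiber bundle on
$M(\CA(B_4))$, see \cite{ADR}. It is not one on $M(\CA(F_4))$. Indeed, a general
fiber meets the hyperplanes $x_1\pm x_2\pm x_3\pm x_4=0$. On the fiber over
$(9,8,5)$ we have $(x_i^2)=(t,t+s,t+4s,t+9s)$ with $st\ne0$. There the product
of the eight forms $x_1\pm x_2\pm x_3\pm x_4$ is a non-zero multiple of $s^3t$.
So this fiber misses the eight hyperplanes, and the Euler characteristic of the
fibers jumps.
\end{remark}

The next lemma separates $H_4$ from $F_4$.

\begin{lemma}
\label{lem:H4}
No subgroup of finite index in $\pi_1(U(\CA(H_4)))$ maps onto a non-abelian free
group with kernel of cohomological dimension at most $2$.
\end{lemma}

\begin{proof}
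Suppose that $\varphi$ is such a map, with image $F$. Say that a meridian
\emph{dies} if $\varphi$ kills a non-zero power of it. Let $t$ be a meridian of
a hyperplane or of a point, and let $\Gamma\times\langle t\rangle$ be the
subgroup given by Lemma \ref{lem:embed}. If $t$ dies, then the kernel of
$\varphi$ on $\Gamma$ has cohomological dimension at most $1$. So $\varphi$
induces a fibering of $\Gamma$. By Lemma \ref{lem:rank3}, no meridian of a point
of type $H_3$ dies.

If a meridian of a hyperplane dies, we therefore get a fibering for $(H_4,A_1)$
with $\theta_4=0$. By (a) and (b), we have $y_2+y_3\le1$ and
\[
d=8y_3=10y_2+2\theta_1+2\theta_2+6\theta_3,\qquad
28d=180+30\theta_1+10\theta_2+54\theta_3.
\]
Hence $9d\le90(1-d/8)+(28d-180)+8$. This gives $d>10$, contrary to $d=8y_3$. So
no meridian of a hyperplane dies.

These meridians are the images of the elements $g\sigma_i^2g^{-1}$, where
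$\sigma_1,\dots,\sigma_4$ are the standard generators of $B(H_4)$ and
$g\in B(H_4)$. Join two of them if they commute. The four elements with a given
$g$ span a connected graph, and the quadruples for $g$ and $g\sigma_i^{\pm1}$
share a member. So the whole graph is connected. It follows that $\varphi$ sends
powers of all these meridians non-trivially into a single maximal cyclic
subgroup of $F$. This subgroup is then normal in $F$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polyfree}]
Suppose that $B(W)\in\CP_\ell$. Then $\pi_1(M(\CA(W)))\in\CP_\ell$. By Lemmas
\ref{lem:embed} and \ref{lem:center}, the same holds, with $\ell$ replaced by
the rank, for every localization of $\CA(W)$. If $W$ is real, it also holds for
every restriction of a localization, as these are simplicial. A further
application of Lemma \ref{lem:center} passes from $M$ to $U$.

For $W=F_4$ this contradicts Lemma \ref{lem:F4}. For $W=H_3$, $G_{24}$ or
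$G_{27}$ it contradicts Lemma \ref{lem:rank3}, and the same holds for $H_4$,
which has a parabolic subgroup $H_3$. For $W=E_6$, $E_7$ or $E_8$ we obtain a
fibering for the simplicial arrangement $(E_6,A_1^3)$, contrary to Lemma
\ref{lem:restrictions}.

Finally, a poly-free group of length $k$ with finitely generated factors has
cohomological dimension $k$. A subgroup of finite index in $B(W)$ contains
$\BBZ^\ell$ and is the fundamental group of an aspherical smooth affine variety
of dimension $\ell$. So its cohomological dimension is $\ell$. This proves the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Let $U=U(\CA(W))$. The sufficiency of the conditions is known, and we recall the
constructions.

(i). In rank at most $2$, the variety $U$ is a point or a hyperbolic curve. For
$W$ of type $A_\ell$, it is the moduli space $M_{0,\ell+2}$, which is a
polycurve. For $G(r,p,\ell)$ with $p\ne r$, taking $r$-th powers of the
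coordinates makes $U$ a finite \'etale cover of $M_{0,\ell+2}$.

(ii). For $G(r,r,\ell)$ with $r\ge2$ and $\ell\ge3$, the configuration
$(x_1^r,\dots,x_\ell^r,\infty)$ defines a map $U\to M_{0,\ell+1}$. Its fibers
are the smooth projective curves $x_i^r=sz_i+t$, with the $r^{\ell-1}$ points
$s=0$ removed. So $U$ is a polycurve, cf.\ \cite{Bri,Nak}.

(iii). By \cite{OS}, the groups $G_{25}$, $G_{26}$ and $G_{32}$ have the same
discriminant $\Delta$ as $A_3$, $B_3$ and $A_4$, respectively. For any $W$, the
preimage in $V$ of $\{\Delta=1\}\subset V/W$ is finite \'etale over both
$\{\Delta=1\}$ and $U$. So these cases follow from (i).

(iv). By the Shephard--Todd classification, twelve groups remain. If $\CA(W)$ is
virtually fibered, then $B(W)$ is virtually poly-free of length $\ell$. So eight
of them are excluded by Theorem \ref{thm:polyfree}. For $W=G_{29}$, $G_{31}$ and
$G_{33}$, the projectivized complements of $(G_{29},A_1)$, $(G_{31},A_1)$ and
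$(G_{33},A_1^2)$, respectively, are open strata of $\OU$. These groups are
excluded by Lemmas \ref{lem:strata} and \ref{lem:restrictions}. Finally,
$U(\CA(G_{33}))$ is an open stratum for $G_{34}$, which is therefore excluded by
Lemma \ref{lem:strata}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
By \cite{CP}, two Artin groups of spherical type are commensurable if and only
if their irreducible factors can be matched in commensurable pairs, and
commensurable irreducible ones have the same rank. Moreover, the irreducible
types commensurable with $A_\ell$ are exactly $A_\ell$, $B_\ell$ and, for
$\ell=2$, the types $I_2(m)$. By \cite{Sor}, $D_4$ is commensurable with neither
$F_4$ nor $H_4$. So only four pairs have to be separated.

The group $B(D_\ell)$ is virtually poly-free of length $\ell$, and $B(E_\ell)$
is not, by Theorem \ref{thm:polyfree}. So these are not commensurable for
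$\ell=6,7,8$.

By Lemma \ref{lem:F4}(i), the group $\pi_1(M(\CA(F_4)))$ maps onto a non-abelian
free group with kernel of cohomological dimension at most $3$. This property
passes to subgroups of finite index. If $B(F_4)$ and $B(H_4)$ were
commensurable, it would hold for a group $G'\times\BBZ$, with $G'$ of finite
index in $\pi_1(U(\CA(H_4)))$. The central factor $\BBZ$ lies in the kernel. So
$G'$ maps onto a non-abelian free group with kernel of cohomological dimension
at most $2$. This contradicts Lemma \ref{lem:H4}.
\end{proof}

\end{document}
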